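\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\tw}{\mathrm{tw}}
\newcommand{\wei}{\mathfrak{w}}
\newcommand{\cmso}{\ensuremath{\mathsf{CMSO}_2}}
\newcommand{\mwis}{$(\tw<t,\psi)$-\textup{MWIS}}
\newcommand{\FF}{\mathsf{F}}

\title{Small tests suffice: a short proof for sparse induced subgraphs\\ and tree-independence number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the problem of finding a heaviest induced subgraph that has treewidth below a fixed bound and satisfies a fixed \cmso{} sentence. Lokshtanov, Pilipczuk, and Rz\k{a}\.zewski [arXiv, 2026] solved it in time $n^{\Oh(k)}$, given a tree decomposition of the $n$-vertex input graph whose bags have independence number at most~$k$.

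We give a short proof of their theorem. Our algorithm applies one rule at every node of the decomposition: for each graph with $\Oh(k)$ vertices and edges attached to the bag, keep the best partial solution that this graph completes to a graph with the required property. The algorithm computes no logical types or signatures. Its correctness follows from one induction on the size of a boundary and one exchange argument.
\end{abstract}

\section{Introduction}

Dynamic programming over a tree decomposition is efficient when few partial solutions have to be remembered at each node. If the bags have constant size, then constantly many suffice for any property definable in \cmso, the counting monadic second-order logic of graphs. This is the reason behind Courcelle's theorem~\cite{Courcelle}.

Large bags can also be harmless, provided that a solution uses little of each of them. The \emph{tree-independence number}, due to Yolov~\cite{Yolov} and to Dallard, Milani\v{c}, and \v{S}torgel~\cite{DMS}, captures one such situation: it bounds the independence number of the bags, and so a sparse induced subgraph has few vertices in each bag. Many problems about sparse induced subgraphs, including \textsc{Max Weight Independent Set} and \textsc{Max Induced Forest}, arise from the following template by fixing an integer $t$ and a \cmso{} sentence~$\psi$.

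\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\mwis\\[2pt]
\emph{Input:} A graph $G$ and vertex weights $\wei\colon V(G)\to\mathbb{Q}_+$.\\
\emph{Task:} Among the sets $F\subseteq V(G)$ with $\tw(G[F])<t$ and $G[F]\models\psi$, return one of largest total weight, or report that there is none.
\end{minipage}}
\end{center}

Lima et al.~\cite{Lima} gave a polynomial-time algorithm for this problem in graphs of constant tree-independence number. Lokshtanov, Pilipczuk, and Rz\k{a}\.zewski then obtained a running time that remains useful when the parameter grows with the graph.

\begin{theorem}[Lokshtanov et al.~\cite{LPR}]\label{thm:main}
For every integer $t$ and every \cmso{} sentence $\psi$ there is an algorithm that, given a weighted $n$-vertex graph and its tree decomposition with $n^{\Oh(1)}$ nodes and independence number at most $k$, solves \mwis{} in time $n^{\Oh(k)}$.
\end{theorem}

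If no decomposition is supplied, the approximation algorithm of Dallard et al.~\cite{DFGKM} provides one, for a total time of $2^{\Oh(k^2)}n^{\Oh(k)}$. The consequences drawn in~\cite{LPR} include quasipolynomial-time algorithms for even-hole-free graphs and subexponential-time algorithms for several geometric classes. The machinery of that paper was recently reused by Nikabadi and Rz\k{a}\.zewski~\cite{NR}. Our purpose is to give a simpler proof of Theorem~\ref{thm:main}.

\subsection{The approach and earlier work}

\paragraph{Signatures and tests.}
A solution meets every bag in at most $kt$ vertices. The difficulty is that the generic bound on the number of \cmso{} types of graphs with such a boundary is a tower of exponentials. The proof in~\cite{LPR} overcomes this by classifying partial solutions. It computes a tree decomposition of each partial solution, marks nodes for the boundary vertices, closes the marked set under lowest common ancestors, and computes the types of the resulting pieces. These data form a \emph{signature}. One then shows that signatures are few, are efficiently computable, and determine the type, and that representatives of all types survive introduce, forget, and join nodes.

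We look instead at the part of the optimum that has \emph{not yet} been processed. It behaves like some graph with $\Oh(k)$ vertices and edges, so the algorithm can try every such graph as a \emph{test}. This has three benefits. First, the small graph only has to exist, so nothing needs to be encoded or computed from the structure of a partial solution. Second, its existence has a direct proof: cut off more than $t$ boundary vertices along a separator of size at most $t$, and apply induction to what is left. Third, we only need to follow one optimum through the algorithm, and the same exchange argument does this at all nodes. The results we cite are classical and also underlie~\cite{LPR}.

\paragraph{Origins of the ingredients.}
Probing a boundaried graph by gluing other graphs to it is the method of test sets of Abrahamson and Fellows~\cite{AF}. Jansen, de Kroon, and W{\l}odarczyk~\cite[Section~5.3]{JKW} use it to prune partial solutions of vertex-deletion problems, and our pruning rule is of the same kind. Representatives of size linear in the boundary were used by Baste, Sau, and Thilikos~\cite{BST} for excluded planar minors, building on protrusion techniques~\cite{Meta}. The statement of our Lemma~\ref{lem:small} can also be derived from those techniques, or from the signatures of~\cite{LPR}. Its proof uses the folklore device of cutting a tree at a lowest heavy node; see~\cite{KZ} for a related separator recursion that preserves distances between terminals. Lexicographic tie-breaking is standard and is used for this problem in~\cite{BFK}. Our contribution is the short route to Theorem~\ref{thm:main} that these ideas give together.

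\section{Basic notation and tools}

Graphs are finite and simple. The \emph{size} of a graph $H$ is $|V(H)|+|E(H)|$. The graph $H\cup K$ has vertex set $V(H)\cup V(K)$ and edge set $E(H)\cup E(K)$. As in~\cite{LPR}, arithmetic on weights has unit cost.

We fix $t$ and $\psi$ throughout, and hidden constants may depend on them. We assume $t\geq1$, since otherwise only the empty set needs to be examined. A graph is \emph{good} if it has treewidth less than $t$ and satisfies~$\psi$.

\subsection{Tree decompositions and tree-independence}

A \emph{tree decomposition} of $G$ is a tree $T$ with a \emph{bag} $X_u\subseteq V(G)$ for each node $u$, such that every edge lies in a bag and the bags containing any given vertex form a nonempty subtree. We have $\tw(G)<t$ if all bags can be chosen to have at most $t$ vertices; such a graph is $t$-colorable. The \emph{independence number} of a decomposition is the largest cardinality of an independent set of $G$ that lies in one bag.

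All our decompositions are rooted and \emph{binary}: each node has at most two children. This is arranged by duplicating nodes, which at most doubles their number. Let $V_u$ be the union of the bags in the subtree rooted at $u$. We use the standard separation property:
\begin{equation}\label{eq:sep}
\text{no edge of $G$ joins $V_u\setminus X_u$ to $V(G)\setminus V_u$.}
\end{equation}

\subsection{\texorpdfstring{\cmso}{CMSO2} and boundaried graphs}

Sentences of \cmso{} quantify over vertices, edges, and sets of either, and can test equality, incidence, membership, and cardinality modulo a constant; see~\cite{CE}. We need only two facts about this logic.

\begin{theorem}[Bodlaender~\cite{Bodlaender}, Courcelle~\cite{Courcelle}]\label{thm:check}
For fixed $t$ and $\psi$, one can decide in polynomial time whether a given graph is good.
\end{theorem}

For a finite set $B$, a \emph{$B$-boundaried graph} is a graph whose vertex set contains $B$. Its other vertices are \emph{inner}. The \emph{gluing} $H\oplus_B K$ of two such graphs is their union, taken after renaming inner vertices so that the graphs share only $B$. We write $H\equiv_B H'$ if, for every $B$-boundaried graph $K$,
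\[
H\oplus_B K\text{ is good}\quad\Longleftrightarrow\quad H'\oplus_B K\text{ is good}.
\]
Renaming inner vertices does not change the equivalence class of a graph.

Being good is expressible in \cmso. Indeed, graphs of treewidth less than $t$ are characterized by finitely many excluded minors~\cite{RS}, and a sentence can assert that the branch sets of a fixed minor exist. So Courcelle's theorem that every \cmso-definable property has finite index applies, and it reads as follows.\footnote{Some sources let gluing create parallel edges inside $B$. Their version implies ours: refine the equivalence by the graph induced on $B$, and delete the edges of $H[B]$ from $K$ before gluing.}

\begin{theorem}[Courcelle~\cite{Courcelle}; see also~\cite{Meta}]\label{thm:index}
For every finite set $B$, the relation $\equiv_B$ has finitely many classes.
\end{theorem}

We use this only for $|B|\leq3t$. Up to renaming there are finitely many such sets $B$. Picking one graph from each class, we get an integer $c$, depending only on $t$ and $\psi$, such that
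\begin{equation}\label{eq:c}
\text{if $|B|\leq 3t$, then every class of $\equiv_B$ contains a graph of size at most $c$.}
\end{equation}

\section{Small representatives}

In this section we extend~\eqref{eq:c} to arbitrary boundaries, for graphs of treewidth less than $t$. First we check that a part of a graph may be replaced by an equivalent one. A vertex is \emph{new} if it belongs to no other graph under consideration.

\begin{lemma}\label{lem:replace}
Let $H_1\cup H_2$ be a $B$-boundaried graph and let $B_1=V(H_1)\cap(V(H_2)\cup B)$. If $H_1'\equiv_{B_1}H_1$ and the inner vertices of $H_1'$ are new, then $H_1'\cup H_2\equiv_B H_1\cup H_2$.
\end{lemma}

\begin{proof}
The graph $H_1'\cup H_2$ contains $B$, because $B\cap V(H_1)\subseteq B_1$. Let $K$ be a $B$-boundaried graph with new inner vertices. Each of $H_1$ and $H_1'$ shares exactly the vertices of $B_1$ with $H_2\cup K$. Hence $H_1\cup H_2\cup K$ is good if and only if $H_1'\cup H_2\cup K$ is good.
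\end{proof}

\begin{lemma}\label{lem:small}
For every $B$-boundaried graph $H$ with $\tw(H)<t$, there is a graph $H'\equiv_B H$ of size at most $c(|B|+1)$.
\end{lemma}

\begin{proof}
We use induction on $|B|$. By~\eqref{eq:c} we may assume $|B|>3t$. Take a binary tree decomposition of $H$ whose bags have at most $t$ vertices, and let $u$ be a deepest node with $|B\cap V_u|>t$. Such a node exists, as the root satisfies this inequality. Put
\begin{align*}
H_1&=H[V_u], & B_1&=X_u\cup(B\cap V_u),\\
H_2&=H-(V_u\setminus X_u), & B_2&=X_u\cup(B\setminus V_u).
\end{align*}
Then $V(H_1)\cap V(H_2)=X_u$, and $H=H_1\cup H_2$ by~\eqref{eq:sep}.

The set $B_1$ is the union of $X_u$ and the sets $B\cap V_{u'}$ for the at most two children $u'$ of $u$. By the choice of $u$ we get $|B_1|\leq3t$, so~\eqref{eq:c} gives $H_1'\equiv_{B_1}H_1$ of size at most $c$.

The set $B_2$ arises from $B$ by removing more than $t$ vertices and adding at most $t$. Thus $|B_2|<|B|$. As $\tw(H_2)<t$, induction gives $H_2'\equiv_{B_2}H_2$ of size at most $c|B|$.

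Choose the inner vertices of $H_1'$ and $H_2'$ to be new, so that $V(H_1')\cap V(H_2)=X_u$ as well. Applying Lemma~\ref{lem:replace} first to $H_1$ and then to $H_2$ yields
\[
H=H_1\cup H_2\ \equiv_B\ H_1'\cup H_2\ \equiv_B\ H_1'\cup H_2',
\]
and the last graph has size at most $c+c|B|$.
\end{proof}

\section{The algorithm}

We now prove Theorem~\ref{thm:main}. Let $(G,\wei)$ be the input, with $n\geq2$ vertices, and let $(T,\{X_u\}_{u\in V(T)})$ be the given decomposition, made binary. We may take $k$ to be its exact independence number, which exhaustive search finds in time $n^{\Oh(k)}$. In particular, $1\leq k\leq n$.

A \emph{solution} is a set $F\subseteq V(G)$ such that $G[F]$ is good. A solution is a union of $t$ independent sets, so it has at most $\ell=kt$ vertices in each bag.

Number the vertices $v_1,\dots,v_n$. Say that $F$ is \emph{better} than $F'$ if it has larger weight, or if the weights are equal and $\sum_{v_i\in F}2^i>\sum_{v_i\in F'}2^i$. This is a linear order on the subsets of $V(G)$, and the comparison of $F$ with $F'$ is unchanged when a set disjoint from both is added to both. If a solution exists, let $S$ denote the best one.

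For each node $u$ we compute a family $\FF[u]$ of subsets of $V_u$ such that
\begin{enumerate}
\item[(F1)] $|\FF[u]|\leq n^{\Oh(k)}$; and
\item[(F2)] if a solution exists, then $S\cap V_u\in\FF[u]$.
\end{enumerate}

\subsection{Obtaining the solution}

Let $r$ be the root, so $V_r=V(G)$. Using Theorem~\ref{thm:check}, we return the best solution in $\FF[r]$. If $\FF[r]$ contains no solution, we report that none exists. This is correct by~(F2).

\subsection{Computing the families}

We process $T$ from the leaves upwards. Let $u$ have children $u_1,\dots,u_d$, where $0\leq d\leq2$. A \emph{candidate} at $u$ is a set
\[
A\cup F_1\cup\dots\cup F_d,\qquad\text{where } A\subseteq X_u,\ \ |A|\leq\ell,\ \text{ and } F_i\in\FF[u_i]\text{ for each }i.
\]
A \emph{test} at $u$ is a pair $(B,K)$, where $B\subseteq X_u$, $|B|\leq\ell$, and $K$ is a $B$-boundaried graph of size at most $m=c(\ell+1)$. The inner vertices of $K$ are taken from a fixed set of $m$ names outside $V(G)$. A candidate $F$ \emph{passes} the test $(B,K)$ if
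\[
F\cap X_u=B\qquad\text{and}\qquad G[F]\oplus_B K\text{ is good}.
\]
The family $\FF[u]$ is formed by the following rule.
\begin{center}
\emph{For each test at $u$, keep the best candidate that passes it, if there is one.}
\end{center}

\subsection{Correctness}

Suppose that $S$ exists and that (F2) holds for all children of $u$. Put $B=S\cap X_u$ and $R=S\setminus V_u$. Since $|B|\leq\ell$, the set
\[
S\cap V_u=B\cup(S\cap V_{u_1})\cup\dots\cup(S\cap V_{u_d})
\]
is a candidate. We exhibit a test for which it is kept.

The graph $G[B\cup R]$ is a subgraph of $G[S]$, so its treewidth is less than $t$. By Lemma~\ref{lem:small} there is a test $(B,K)$ with $K\equiv_B G[B\cup R]$. Consider any candidate $F$ with $F\cap X_u=B$. As $F\subseteq V_u$, it is disjoint from $R$, and by~\eqref{eq:sep} no edge joins $F\setminus B$ to $R$. Therefore $G[F\cup R]=G[F]\oplus_B G[B\cup R]$, and so
\[
F\text{ passes }(B,K)\quad\Longleftrightarrow\quad F\cup R\text{ is a solution}.
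\]
In particular, $S\cap V_u$ passes. If a better candidate $F$ passed, then $F\cup R$ would be a solution better than $(S\cap V_u)\cup R=S$, which is impossible. Hence $S\cap V_u$ is kept, and (F2) follows by induction.

\subsection{Running time}

A test is specified by the set $B$, a subset of the $m$ names, and at most $m$ edges on at most $m$ vertices. Since $m=\Oh(k)$ and $k\leq n$, the number of tests at a node is at most
\[
N=(n+1)^{\ell}\cdot2^m\cdot(m^2+1)^m=n^{\Oh(k)},
\]
and they can be listed in time $N\cdot n^{\Oh(1)}$. Each test contributes at most one set, so $|\FF[u]|\leq N$, which is~(F1). Consequently, each node has at most $N^3$ candidates. Checking a candidate against a test takes polynomial time by Theorem~\ref{thm:check}, as the glued graph has at most $n+m=\Oh(n)$ vertices. The total time is $|V(T)|\cdot N^4\cdot n^{\Oh(1)}=n^{\Oh(k)}$, and Theorem~\ref{thm:main} is proved.\qed

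\section{Conclusion}

The sentence $\psi$ enters the algorithm only through the procedure that recognizes good graphs and through the integer $c$. As $t$ and $\psi$ are fixed in Theorem~\ref{thm:main}, this integer is simply built into the algorithm. We made no attempt to optimize the constant in the exponent. Signatures also retain one advantage that the theorem does not need: they prune a family in time polynomial in its cardinality and in $n$, whereas we always go through all the tests.

Lokshtanov et al.~\cite{LPR} ask whether the running time $n^{\Oh(k)}$ is attainable when $k$ bounds the induced matching treewidth, for which Bodlaender, Fomin, and Korhonen~\cite{BFK} obtained time $f(k)\cdot n^{\Oh(k)}$. There a solution may have arbitrarily many vertices in a bag, so our argument does not apply as it stands. It would be interesting to know whether small tests help in that setting too.

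\end{document}
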